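# Exact absolute thresholds in systems with nonlocal feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an optical cavity with a shifted feedback loop, the threshold of absolute instability is fixed by one of infinitely many saddle points of the dispersion relation. We prove a rule that selects this saddle for any feedback strength, phase and shift, and any mixture of diffraction with nonzero diffusion. The threshold, and the growth rate along every ray in two transverse dimensions, follow in closed form from at most two branches of the Lambert function. In one transverse dimension, and below the threshold of the solitary laser, we also solve the problem for an arbitrary time delay.

## 1 Introduction

An unstable extended system can behave as an amplifier or as an oscillator. If a localized perturbation grows only while it is carried away, the instability is convective. If it grows at a fixed point, the instability is absolute [1,2]. In optics this distinction separates noise-sustained patterns from self-sustained emission [3].

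A laterally displaced feedback loop gives direct control of this transition. Such loops have been realized with liquid crystal light valves [4] and in a free electron laser [5]. Papoff and Zambrini showed that the resulting two-point nonlocality opens wide convective windows in diffusive systems [6] and in lasers [7,8], and later treated two transverse dimensions [9]. The absolute threshold is the difficult part of this theory, because some of the infinitely many saddles must be discarded. For diffusive systems the relevant saddle is known [6]. With diffraction, the method of Refs. [8,9] requires the steepest descent paths to be identified for the parameters at hand. To our knowledge, neither a selection rule valid for all parameters nor an exact absolute threshold with finite delay has been given.

General criteria for pointwise growth [10] do not say which saddle satisfies them. A global selection was recently proved for a different problem, convection in a porous layer, where there are five saddles [11]. The series that appears below is the deformed exponential function. Xie and Zhang [12] studied its zeros, using the same Gaussian integral and saddle equation in the case that corresponds to pure diffraction.

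In this paper we replace the search for integration paths by two explicit inequalities, and then reduce the remaining saddles to at most two. This gives the threshold and the spreading of a signal in the plane in closed form. It also gives a sharp lower envelope for the threshold and a criterion for its non-monotonic dependence on the shift. A separate argument removes the assumption of negligible delay.

## 2 Equations

Perturbations of the non-lasing state of class A and class B lasers obey [9]

$$\partial_tE=\beta E+D\nabla_\perp^2E+re^{i\phi}E(x+\Delta,y,t),\qquad D=e^{i\delta}=c+is. \tag{1}$$

Here $\beta=\beta_R+i\beta_I$ contains gain and detuning, $r>0$ and $\phi$ are the feedback amplitude and phase, and $\Delta>0$ is the shift. As in Ref. [9], we take $c=\cos\delta>0$. Diffusive systems correspond to $\delta=0$ and $\phi=0,\pi$. Complex conjugation changes the signs of $\delta$ and $\phi$, so we assume $0\le\delta<\pi/2$.

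Summing over the number of passages through the loop gives the Green function

$$G(\mathbf x,t)=\frac{e^{\beta t}}{4\pi Dt}\sum_{n\ge0}\frac{(re^{i\phi}t)^n}{n!}\exp\Big[-\frac{(x+n\Delta)^2+y^2}{4Dt}\Big].$$

We set $\tau=t/\Delta^2$, $\rho=r\Delta^2$ and $z=\frac12\rho e^{i(\phi-\delta)}$, and define

$$F(u)=D(u^2+2ze^{-u}),\qquad I(\tau)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}e^{\tau F(u)}du. \tag{2}$$

The function $\beta+F/\Delta^2$ is the dispersion relation at $k_x=iu/\Delta$, $k_y=0$. Termwise integration gives

$$\sqrt{4\pi D\tau}\,I(\tau)=S(\tau,z):=\sum_{n\ge0}\frac{(2Dz\tau)^n}{n!}e^{-n^2/4D\tau}.$$

Along a ray $\mathbf x=\mathbf vt$ we therefore have

$$G(\mathbf vt,t)=\frac{e^{(\beta-|\mathbf v|^2/4D)t}}{4\pi Dt}\,S\big(\tau,ze^{-v_x\Delta/2D}\big).$$

Let $\gamma(z)=\limsup_{\tau\to\infty}\tau^{-1}\ln|I(\tau)|$. The growth rate along the ray and the absolute threshold are then

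$$\sigma(\mathbf v)=\beta_R-\frac c4|\mathbf v|^2+\frac{\gamma\big(ze^{-v_x\Delta/2D}\big)}{\Delta^2},\qquad \beta_R^{\rm abs}=-\frac{\gamma(z)}{\Delta^2}. \tag{3}$$

The saddles of $F$ are the solutions of $we^w=z$, that is, the branches $W_n(z)$ of the Lambert function. At a saddle, $F''=2D(1+w)$ and the height $\operatorname{Re}F$ equals

$$H(w)=\operatorname{Re}[D(w^2+2w)].$$

We use some standard facts [13], with $\operatorname{Log}$ and $\arg$ denoting principal values. One has $\operatorname{Re}W_0\ge-1$ and $W_n=2\pi in+O(\ln|n|)$, so $H(W_n)\to-\infty$ as $|n|\to\infty$. For $|z|>1/e$ the equation

$$w+\operatorname{Log}w=\ln|z|+i\theta \tag{4}$$

has a unique solution $w(\theta)$, and $W_n=w(\theta_n)$ with $\theta_n=\arg z+2\pi n$. This solution is analytic in the right-hand side, and tends to $-1$ when the right-hand side tends to $-1\pm i\pi$.

We call a saddle *spurious* if both

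$$\operatorname{Re}[D(1+w)]<0\quad\text{and}\quad\operatorname{Re}[D\ell(w)]<0,\qquad \ell(w)=1+w+\operatorname{Log}(-w), \tag{5}$$

and *admissible* otherwise. Our first result is that, for every $z\ne0$,

$$\gamma(z)=\max\{H(w):\ we^w=z,\ w\text{ admissible}\}. \tag{6}$$

The second result locates this maximum. Put

$$b=W_0(c|z|),\qquad\theta_*=-\delta-b\tan\delta,\qquad N=\Big\lfloor\frac{\theta_*-\arg z}{2\pi}\Big\rfloor\le0.$$

Then

$$\gamma(z)=\begin{cases}H(W_0), & |z|\le1/e,\\[2pt] \max\{H(W_N),\,H(W_{\min(N+1,0)})\}, & |z|>1/e.\end{cases} \tag{7}$$

## 3 Saddle selection and thresholds

### 3.1 Admissible saddles

To prove Eq. (6), write $u=a+ik$ and $2Dz=\rho e^{i\phi}$, so that

$$h(a,k):=\operatorname{Re}F=c(a-k\tan\delta)^2-\frac{k^2}{c}+\rho e^{-a}\cos(k-\phi). \tag{8}$$

The idea is to study $h$ on horizontal lines, where it has at most two critical points.

*Horizontal lines.* We call the lines $\cos(k-\phi)=0$ edges. Where $\cos(k-\phi)\ge0$, the function $h$ is strictly convex in $a$ and has one minimum, of value $m(k)$. On an edge, $m=-k^2/c$.

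The remaining strips, $|k-k_j|<\pi/2$ with $k_j\equiv\phi+\pi\pmod{2\pi}$, will be called valleys, since there $h\to-\infty$ as $a\to-\infty$. In a valley the derivative $h_a$ is strictly convex in $a$ and tends to $+\infty$ at both ends. Its minimum is $2c\chi(k)$, where

$$\chi(k)=1+\ln\frac{\rho\cos(k-k_j)}{2c}-k\tan\delta.$$

The function $\chi$ is strictly concave and tends to $-\infty$ at the edges. Its maximum, attained at $k=k_j-\delta$, is

$$\chi_j=1+\ln|z|-(k_j-\delta)\tan\delta.$$

If $\chi_j\ge0$, the set $\chi\ge0$ is a closed interval, possibly a point, which we call a gap. For $k$ in a gap, $h$ increases with $a$. Elsewhere in the valley, $h$ has one local maximum, of value $M(k)$, and to its right one local minimum, of value $m(k)$. The two merge at the ends of a gap. The curve of minima continues smoothly across the edges, where $h_{aa}=2c$.

A saddle in the valley satisfies $-2Dw=\rho e^{-a}e^{i(k_j-k)}$. Hence $\ell(w)=1+\ln|z|+i(k_j-\delta)$ and $\operatorname{Re}(D\ell)=c\chi_j$. Also $h_{aa}=2\operatorname{Re}[D(1+w)]$ at any saddle. Thus a saddle is spurious exactly when it lies on the curve of maxima of a valley without a gap.

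Along either curve of extrema, the derivative of $h$ with respect to $k$ is $h_k$. Since $h$ is harmonic, the second derivative is

$$h_{kk}-\frac{h_{ak}^2}{h_{aa}}=-\frac{h_{aa}^2+h_{ak}^2}{h_{aa}}.$$

Therefore $m$ is strictly concave and $M$ is strictly convex. At the end of a gap they have the same value and slope. Moreover $M\to+\infty$ at an edge, because $M(k)\ge h(a,k)$ for any fixed $a$ to the left of the minimum, and on the edge $h$ is an upward parabola.

*Lower bound.* We use the Laplace transform argument that underlies the pinch criterion [1,10]. The transform $\hat I(\lambda)$ is analytic for $\operatorname{Re}\lambda>\gamma$.

Let $\operatorname{Re}\lambda>\rho$. On the imaginary axis, $|\lambda-Du^2|>\rho$, while $|F-Du^2|\le\rho$ throughout $a\ge0$. By Rouché's theorem, $F(u)=\lambda$ has exactly one root with $a>0$. Closing the contour to the right in

$$\hat I(\lambda)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{du}{\lambda-F(u)}$$

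gives

$$\hat I(F(u))\,F'(u)=1\qquad\text{whenever }a>0,\ h>\rho. \tag{9}$$

Every admissible saddle $w$ is joined to the region of Eq. (9) by a path on which $h\ge H(w)$. If $h_{aa}(w)\ge0$, go horizontally to the right. Otherwise $w$ minimizes the convex function $M$ in a valley with a gap. In that case follow the curve of maxima to the gap, and then go horizontally to the right.

If $H(w)>\gamma$, the identity (9) continues analytically along this path and contradicts $F'(w)=0$. Hence $\gamma\ge H(w)$.

*Upper bound.* The gaps cut the $k$ axis into closed intervals $J$, bounded or not, on each of which $m$ is concave. To each $J$ we assign an admissible saddle $w_J$ and a path on which $h\le H(w_J)$.

If $m'$ vanishes in $J$, the corresponding point is $w_J$. The path follows the curve of minima. At each finite end of $J$ it continues horizontally to the left, which lowers $h$.

Suppose instead that $m'>0$ throughout $J$; the case $m'<0$ is symmetric. Then $J$ is bounded above, because $m=-k^2/c$ on the edges. At its upper end $M'=m'>0$, whereas $M\to+\infty$ at the edge just below. So $M$ has a minimum at an intermediate value $k_J$, and this is an admissible saddle $w_J$. We use the same path as before, except that it leaves the curve of minima at $k=k_J$ and runs horizontally to the left through $w_J$. On this path $h\le M(k_J)=H(w_J)$.

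Consecutive paths end in the same valley. We join them by a vertical segment at large negative $a$, where $h$ is as low as we wish. The resulting curve crosses every edge at its minimum.

Finally, choose one distant edge above and one below. Leave the curve along these edges, where $h\le-ck^2$ until $a=0$ is reached, and continue along the imaginary axis, where $h\le\rho-ck^2$. This contour differs from the original one only in a bounded region. Cauchy's theorem gives

$$|I(\tau)|\le C\exp\big[\tau\max_JH(w_J)\big],\qquad\tau\ge1,$$

which completes the proof of Eq. (6).

The estimate is unaffected by a factor $e^{-ux/\Delta}$ with $x$ bounded. For $\beta_R<\beta_R^{\rm abs}$, every compactly supported perturbation therefore decays exponentially on bounded sets.

### 3.2 The dominant branch

*The case $|z|\le1/e$.* Here a direct argument is shortest. It recovers the classical convergence disc of the Mayer series of a repulsive gas [14]. Put $q=e^{-1/2D\tau}$, so that $|q|<1$, and write

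$$S=f\big(2Dz\tau q^{1/2}\big),\qquad f(X)=\sum_{n\ge0}q^{n(n-1)/2}\frac{X^n}{n!}.$$

Since $f'(X)=f(qX)$, the function $R=f'/f$ satisfies

$$R(X)=\exp\Big(-\int_{qX}^XR\Big) \tag{10}$$

in any disc about the origin that is free of zeros of $f$. Take the largest such disc on which $|R|<e$. There Eq. (10) gives $|R|\le\exp(e|Y|)$, with $Y=(1-q)X$. A zero of $f$ would be a pole of $R$, so this disc contains $|Y|<1/e$.

As functions of $Y$, the $R$ are thus uniformly bounded. By Montel's theorem and Eq. (10), they converge as $\tau\to\infty$ to the analytic solution of $R=e^{-YR}$, namely $W_0(Y)/Y$. The argument of $f$ in $S$ has $|Y|<|z|$ and $Y\to z$. Bounded convergence gives

$$(1-q)\ln S\to\int_0^z\frac{W_0(Y)}{Y}dY=W_0+\tfrac12W_0^2.$$

Since $1-q\sim1/2D\tau$, we obtain $\gamma=H(W_0)$.

*The case $|z|>1/e$.* By Eq. (4), $k=\operatorname{Im}w$ has the sign of $\theta$, and $w(-\theta)=\overline{w(\theta)}$. Also $dw/d\theta=iw/(1+w)$. Writing $g(\theta)=H(w(\theta))$, we get

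$$\frac{da}{d\theta}=-\frac{k}{|1+w|^2},\qquad g'(\theta)=-2\operatorname{Im}(Dw). \tag{11}$$

In particular $\operatorname{Re}w$ decreases with $|\theta|$. For $\theta\neq0$ we have $\ell=L+i(\theta-\pi\operatorname{sgn}\theta)$, with $L=1+\ln|z|>0$.

First, all $W_n$ with $n\le0$ are admissible. If $\theta\le-\pi$ or $0<\theta\le\pi$, then $\operatorname{Im}\ell\le0$, so $\operatorname{Re}(D\ell)>0$. If $-\pi<\theta\le0$, then $a\ge-1$ and $k\le0$, so $\operatorname{Re}[D(1+w)]=c(1+a)-sk\ge0$.

Second, no $W_n$ with $n\ge1$ gives the maximum. For such a saddle put $\alpha=\pi-\arg w$. The inequality $\theta_n>\pi$ means $k>\alpha$, so $|w|=k/\sin\alpha>1$ and

$$\operatorname{Re}[D\operatorname{Log}(-w)]=c\ln|w|+s\alpha>0.$$

Thus $W_n$ is admissible exactly when $\operatorname{Re}(D\ell)\ge0$. In that case $\delta<\arg(D\ell)\le\pi/2$, and $W_{n-1}$ is admissible too.

For $0<\eta\le1$, let $w_\pm(\eta)$ solve $w+\operatorname{Log}w=-1\pm i\pi+\eta\ell$, where $\ell=\ell(W_n)$. Both start at $-1$, and they end at $w_+=W_n$ and $w_-=W_{n-1}$. By Eq. (11), $\operatorname{Re}w_->\operatorname{Re}w_+$. Moreover

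$$\operatorname{Im}(w_+-w_-)=2\pi-(\arg w_+-\arg w_-)>0.$$

So $w_--w_+$ lies in the open fourth quadrant, and

$$\frac{d}{d\eta}\big[H(w_-)-H(w_+)\big]=2\operatorname{Re}\big[D\ell\,(w_--w_+)\big]>0.$$

Hence $H(W_{n-1})>H(W_n)$.

It remains to maximize over $n\le0$. For $\theta\le0$, the derivative $g'$ vanishes only when $\arg w=-\delta$, that is, at

$$w_*=(b/c)e^{-i\delta},\qquad\theta=\theta_*.$$

The function $g$ increases on $(-\infty,\theta_*]$ and decreases on $[\theta_*,0]$. Among the $\theta_n\le0$, only $n=N$ and $n=N+1$ can therefore give the maximum. The only other candidate is $\theta_0\in(0,\pi]$ with $N+1\le-1$. Then $\theta_*<\theta_{-1}\le-\theta_0$, and with $W_0=a+ik$,

$$g(\theta_{-1})\ge g(-\theta_0)=g(\theta_0)+4s(1+a)k\ge g(\theta_0).$$

This proves Eq. (7).

### 3.3 Effect of the shift and signals in two dimensions

Let $d\le\pi$ be the distance of $\phi+b\tan\delta$ from $2\pi\mathbb Z$. Then

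$$\frac{b^2+2b-d^2}{c}\le\gamma(z)\le\frac{b^2+2b}{c}, \tag{12}$$

with equality on the right exactly when $d=0$.

For the upper bound, move the contour to the line $a=b$. There $\rho e^{-b}=2b/c$ and

$$h=\frac{b^2}{c}-c(k+b\tan\delta)^2+\frac{2b}{c}\cos(k-\phi).$$

The maximum of this expression is strictly below $(b^2+2b)/c$ unless $d=0$.

For the lower bound, choose $k\equiv\phi$ with $|k+b\tan\delta|=d$. The contour of Sect. 3.1 passes through the minimum on this line, so $\gamma\ge m(k)$. Inserting $\rho e^{-a}\ge(2b/c)(1+b-a)$ in Eq. (8) and minimizing the resulting quadratic in $a$ gives Eq. (12).

For $\delta>0$, the threshold therefore touches its lower envelope $-(b^2+2b)/c\Delta^2$ precisely at the shifts

$$\Delta_j^2=\frac{2b_je^{b_j}}{rc},\qquad b_j=(2\pi j-\phi)\cot\delta>0,\quad j\in\mathbb Z.$$

For large shifts, Eq. (12) gives $\beta_R^{\rm abs}\sim-4\ln^2\Delta/(c\Delta^2)$. The convective threshold tends to $-r$, so the width of the convective window tends to $r$.

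Wherever a single saddle $w\ne-1$ dominates, differentiating Eq. (3) gives

$$\frac{d\beta_R^{\rm abs}}{d\Delta}=\frac{2\operatorname{Re}(Dw^2)}{\Delta^3}.$$

The threshold thus falls with the shift exactly when $\operatorname{Re}(Dw^2)<0$. This is an explicit criterion for the non-monotonic behavior reported in Ref. [9].

In two dimensions, a signal is amplified along the rays with $v_y^2<4\sigma(v_x,0)/c$. Equations (3) and (7) give this region explicitly. They also apply to a signal that splits, for which the outer fronts do not determine the nature of the instability [7]. If a drift term $-V\partial_xE$ is added to Eq. (1), the absolute threshold becomes $\sigma(-V,0)=0$.

For the class A laser, $\beta_R=\mu-1$, where $\mu$ is the pump. Evaluating Eq. (7) by hand for the two parameter sets simulated in Ref. [9] gives thresholds consistent with the regimes reported there:

| $(\Delta,r,\delta,\phi)$ | dominant saddle | $\mu^{\rm abs}$ | regimes in Ref. [9] |
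|---|---|---|---|
| $(2,\,0.56,\,0.45\pi,\,\pi/4)$ | $W_0$ | $0.76$ | convective at $0.6$, absolute at $1$ |
| $(1,\,0.5,\,0.49\pi,\,\pi)$ | $W_0$ | $1.49$ | convective at $1.4$, absolute at $2.1$ |

### 3.4 Feedback with delay

We now take one transverse dimension and replace the feedback term by $re^{i\phi}E(x+\Delta,t-t_d)$. Let $T=t_d/\Delta^2$ and $B=\beta\Delta^2$. Consider the solutions of

$$w\exp\Big\{w+iT\big(B_I+\operatorname{Im}[D(w^2+2w)]\big)\Big\}=z,\qquad\operatorname{Re}(Dw)>0,\quad H(w)>0. \tag{13}$$

They play the role of the external cavity modes of a laser with delayed feedback [15]. Let $g_T$ be the largest $H(w)$ among them, with $g_T=0$ if there are none.

We show that, for $\beta_R<0$, the Green function at $x=0$ decays exponentially if $B_R<-g_T$ and has a positive growth rate if $B_R>-g_T$. Hence

$$\beta_R^{\rm abs}=-g_T/\Delta^2\qquad\text{whenever }g_T>0. \tag{14}$$

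We work in scaled units, with zero field for $t<0$. Put $\nu=\lambda-B$, $\kappa=\nu/D$ and $\zeta=ze^{-\lambda T}$. The residue calculation leading to Eq. (9) gives, for large $\operatorname{Re}\lambda$,

$$\hat G(\lambda)=\frac1{2D(U-\zeta e^{-U})}=-\frac{e^U}{2DZ'(U)},\qquad Z(u)=\tfrac12(\kappa-u^2)e^u. \tag{15}$$

Here $U(\kappa,\zeta)$ is the root of $Z(u)=\zeta$ that equals $p=\sqrt\kappa$ at $\zeta=0$.

*Continuation of the root.* Fix $\kappa\notin(-\infty,0]$ and continue $U$ along rays from $\zeta=0$. It obeys

$$\frac{du}{d\ln|\zeta|}=\frac{Z}{Z'}=\Big(1+\frac{2u}{u^2-\kappa}\Big)^{-1}.$$

The right-hand side is bounded at infinity, so the continuation can stop only at a critical point of $Z$.

The half-plane $\operatorname{Re}(u/p)>0$ is invariant under this flow. Indeed, on its boundary $u=i\eta p$, the quantity

$$pZ'/Z=p-\frac{2i\eta}{1+\eta^2}$$

has positive real part.

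The critical points are $-1\pm\sqrt{1+\kappa}$. After division by $p$, their product is $-1$ and their sum is $-2/p$, so exactly one lies in the half-plane. By continuity from $\kappa>0$, it is $w=-1+\sqrt{1+\kappa}$, and $Z(w)=we^w$.

The continuation does reach $w$. Otherwise $U$ would be an injective entire function of $\zeta$, hence linear, which contradicts $Z(U)=\zeta$.

Thus $U$ is analytic in $(\kappa,\zeta)$, with $Z'(U)\ne0$, as long as

$$\zeta/(we^w)\notin[1,\infty). \tag{16}$$

Moreover $U\to w$ when this ratio tends to 1 from below. The convergence is locally uniform in $\kappa$, because $w$ is a nondegenerate critical point that depends analytically on $\kappa$.

*Location of the singularities.* Let $\operatorname{Re}\nu>0$, and note that $\nu=D(w^2+2w)$. With $P=\operatorname{Re}(Dw)$ one has

$$cH(w)=P^2+2cP-(\operatorname{Im}w)^2.$$

Since $H=\operatorname{Re}\nu>0$, either $P>0$ or $P<-2c$. Continuity from large $\nu$ shows that $P>0$ for our $w$. The other critical point, $-2-w$, has $P<-2c$. Therefore

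$$Q(\nu)=w+\operatorname{Log}w+T\nu\quad\text{satisfies}\quad\operatorname{Re}Q'=T+\operatorname{Re}\frac1{2Dw}>T.$$

The ratio in Eq. (16) is positive exactly on the curves

$$\operatorname{Im}Q=\arg z-TB_I+2\pi n.$$

On each vertical line, $\operatorname{Im}Q$ increases from $-\infty$ to $+\infty$. Each curve is thus a graph over $\xi=\operatorname{Re}\nu>0$, and along it

$$\frac{d\operatorname{Re}Q}{d\xi}=\frac{|Q'|^2}{\operatorname{Re}Q'}>T.$$

It follows that $R_n(\xi)=\ln|we^w|=\operatorname{Re}Q-T\xi$ increases strictly to $+\infty$ along the $n$th curve. So does

$$\ln(we^w/\zeta)=R_n(\xi)+T(\xi+B_R)-\ln|z|. \tag{17}$$

Each curve contains at most one zero of (17), and condition (16) fails only at that zero and to its left. There are finitely many zeros in all, since $|we^w|\to\infty$ as $|\nu|\to\infty$ while $\zeta$ stays bounded.

Let $\Gamma$ be the largest $\operatorname{Re}\lambda$ among the zeros, with $\Gamma=B_R$ if there are none. Then $\hat G$ is analytic for $\operatorname{Re}\lambda>\Gamma$. If there is a zero, $\hat G$ diverges as the rightmost one is approached along its curve. The growth rate is then at least $\Gamma$.

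Conversely, for large $|\nu|$ in the half-plane, $\operatorname{Re}p$ exceeds a constant times $|\nu|^{1/2}$. The equation $U^2=\kappa-2\zeta e^{-U}$ then gives

$$\hat G=\frac1{2Dp}+O\big(e^{-\operatorname{Re}p}\big).$$

The first term is the transform of $e^{B\tau}/\sqrt{4\pi D\tau}$. The remainder is integrable on every line $\operatorname{Re}\lambda=\Gamma+\epsilon$ with $\epsilon>0$. Laplace inversion shows that the growth rate is at most $\Gamma$.

Finally, let $B_R<0$. By Eq. (17), the $n$th curve has a zero with $\operatorname{Re}\lambda=\xi+B_R>0$ exactly when $R_n(-B_R)<\ln|z|$. This holds exactly when the curve contains a point with $|we^w|=|z|$ and $H(w)>-B_R$. Such points are solutions of Eq. (13), and all solutions lie on these curves. The same equivalences hold with non-strict inequalities. Hence $\Gamma>0$ for $B_R>-g_T$ and $\Gamma<0$ for $B_R<-g_T$, as claimed.

*Long delays.* A solution of Eq. (13) is an admissible saddle of the undelayed problem with the same $|z|$ and a different phase. By Eq. (12), $g_T\le(b^2+2b)/c=H(w_*)$.

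Near $w_*$, parametrize the curve $|we^w|=|z|$ by $\theta$. The phase of the left-hand side of Eq. (13) has derivative $1+2T\operatorname{Re}(Dw)$, and $\operatorname{Re}(Dw_*)=b/c>0$. There is therefore a solution within $O(1/T)$ of $\theta_*$. Since $H$ is stationary there,

$$g_T=\frac{b^2+2b}{c}-O(T^{-2}),$$

uniformly in $\phi$ and $\beta_I$. For long delays, Eq. (14) thus applies to every feedback phase, and the threshold tends to the envelope of Sect. 3.3.

### 3.5 Conclusions

For instantaneous shifted feedback, Eqs. (3) and (7) give the absolute threshold and the growth rate along every ray in the transverse plane, without any search for integration paths. The principal Lambert branch fixes the threshold for $r\Delta^2\le2/e$. For larger values, at most two explicitly labelled branches compete. With delay, Eq. (14) is exact whenever the feedback makes the system absolutely unstable below the threshold of the solitary laser.

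These results concern the linearized equation in an unbounded medium with nonzero diffusion. We have not treated the delayed problem in two dimensions or for $\beta_R\ge0$. Finite apertures and nonlinear fronts can also modify the observed onset and require a separate analysis.
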